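\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}

\def\AA{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\OO{\mathcal{O}}
\def\Q{\mathbb{Q}}
\def\one{\mathbf{1}}
\def\Mbar{\overline{\mathcal{M}}}
\def\virt{\mathrm{virt}}

\begin{document}

\title{Weighted stable maps from forgetful morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bayer and Manin that weighted
stable maps form a proper Deligne--Mumford stack. Zariski locally on its
target, the reduction morphism from Kontsevich's stack is the classical
operation of forgetting some points and stabilizing, with the images of
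the forgotten points recorded. This constructs the morphism and shows that
it is proper, and the theorem follows formally.

The same observation shortens the proof of their theorem on the virtual
fundamental classes of these stacks.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction: weights zero and one}

\subsection{Pointed maps}
Let $V$ be a projective variety and $S$ a finite set. An \emph{$S$-pointed
map} to $V$ consists of a connected nodal curve $C$, a morphism
$f\colon C\to V$, and arbitrary points $s_i\in C$, $i\in S$. Given weights
$\AA\colon S\to\Q\cap[0,1]$, it is called \emph{$\AA$-stable} if the total
weight is at most $1$ at each smooth point and $0$ at each node, and if
$K_C+\sum\AA(i)s_i$ has positive degree on each component on which $f$ is
constant.

When all weights are $1$, this defines Kontsevich's stack
$\Mbar_{g,S}(V,\beta)$. When they are $1$ on a subset $H$ and $0$ elsewhere,
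the points outside $H$ are unconstrained, and one gets a fiber power of the
universal curve over $\Mbar_{g,H}(V,\beta)$. We will deduce the general
case from this one.

\subsection{General weights}
Weighted stability was introduced for curves by B.~Hassett \cite{Has}.
Stacks of weighted stable maps to projective space appear in \cite{MM}.
For arbitrary $V$, A.~Bayer and Yu.~Manin proved that the $\AA$-stable maps
form a proper Deligne--Mumford stack \cite[Theorem 1.1.4]{BaM}. For smooth
$V$ they also constructed a compatible system of virtual fundamental classes
\cite[Theorems 4.1.1 and 6.3.2]{BaM}. The first result was obtained
independently by V.~Alexeev and G.~M.~Guy \cite[Theorem 1.9]{AG}, and has
been extended to stacky targets by M.~Olsson and R.~Webb \cite{OW1,OW2}.

\subsection{Earlier proofs}
The proof in \cite{BaM} starts from the unweighted theory of \cite{BeM}.
It constructs reduction morphisms by a sequence of relative Proj
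constructions along a segment of weights, using a vanishing theorem of
Hassett. Separatedness is reduced to Hassett's theorem for curves by
adding sections, and an atlas is built from spaces of morphisms.

Closest to this note is the first proof of Alexeev and Guy
\cite[\S1]{AG}. They observed that the stack is covered by open substacks
of stacks with weights $0$ and $1$, which makes algebraicity immediate.
For separatedness and properness they check the valuative criteria, using
semistable reduction, the log minimal model program for surfaces, and
uniqueness of the log canonical model.

\subsection{Plan of this note}
We use the charts of Alexeev and Guy, and add one remark: if the
$\AA$-stabilization of a map happens to be $\BB$-stable, then it is also
the $\BB$-stabilization. Consequently the reduction morphism from
Kontsevich's stack agrees, over each chart, with a morphism between two
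stacks already known to be proper. So it is proper, and this forces its
target to be separated and proper.

Section \ref{sec:stacks} contains the complete proof, for all weights in
$\Q\cap[0,1]$ and in the characteristics allowed in \cite{BaM}. From the
theory of moduli it takes only two facts about unweighted maps, stated in
\ref{sss:classical}. Beyond these, it needs no valuative criterion,
birational geometry of surfaces, Hilbert scheme or pluricanonical vanishing
theorem, and none of Hassett's results.

The remaining sections treat the second theorem of Bayer and Manin.
Section \ref{sec:graphs} describes the morphisms that occur in it, and
section \ref{sec:virtual} proves it in its graph-level form.

\section{Stacks of weighted stable maps}\label{sec:stacks}

\subsection{Definitions and the main theorem}
Fix a field $k$, a projective variety $V/k$, a genus $g$, an effective curve
class $\beta$ and a finite set $S$. Classes are understood as in \cite{BeM},
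so that they are locally constant in families.\footnote{Stabilization
preserves the cycle $f_*[C]$, so any other convention for which the
unweighted theorem holds would serve equally well.}
Since all data are finitely presented, we may take base schemes to be
locally noetherian. For weights $\AA\colon S\to\Q\cap[0,1]$ and $I\subset S$,
put $\AA(I)=\sum_{i\in I}\AA(i)$. We write $\one_H$ for the characteristic
function of $H\subset S$, and $\one=\one_S$.

\begin{Def}
A pointed map $(C,s,f)$ over a $k$-scheme $T$ consists of a flat proper
family $C\to T$ of connected nodal curves of genus $g$, sections $s_i$ for
$i\in S$, and a morphism $f\colon C\to V$ of class $\beta$ on the geometric
fibers.

It is $\AA$-prestable if the sections of positive weight avoid the nodes,
and $\AA(I)\le1$ whenever the sections labeled by $I$ have a common point.
It is $\AA$-stable if moreover $K_{C/T}+\sum\AA(i)s_i+3f^*M$ is relatively
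ample, where $M$ is an ample divisor on $V$.
\end{Def}

Let $E$ be an irreducible component of an $\AA$-prestable map over an
algebraically closed field. Let $\widetilde E$ be its normalization, and
$n_E$ the number of points of $\widetilde E$ lying over nodes. The degree of
$K_C+\sum\AA(i)s_i$ on $E$ is
\[
d_\AA(E)=2g(\widetilde E)-2+n_E+\sum_{s_i\in E}\AA(i).
\]
We call $E$ \emph{unstable} if $f|_E$ is constant and $d_\AA(E)\le0$.
Relative ampleness is an open condition which can be tested on fibers
\cite[IV, 9.6.4]{EGA}. Hence a prestable family is stable if and only if no
geometric fiber has an unstable component, and both prestability and
stability are open conditions on $T$.

The data $(g,\AA,\beta)$ are \emph{admissible} if the following two
conditions hold. First, $\beta\ne0$ or $2g-2+\AA(S)>0$. Second, either
$\operatorname{char}k=0$, or $\beta\cdot L<\operatorname{char}k$ for some very
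ample $L$ on $V$. The first condition is automatic if an $\AA$-stable map
exists, because $\sum_E d_\AA(E)=2g-2+\AA(S)$.

\begin{Thm}\label{thm:main}
For admissible data, the $\AA$-stable maps form a proper Deligne--Mumford
stack $\Mbar_{g,\AA}(V,\beta)$ of finite type over $k$.
\end{Thm}

From now on all data are admissible, and we abbreviate
$\Mbar_{g,\AA}(V,\beta)$ to $M_\AA$. Each $M_\AA$ is a full subcategory of
the fibered category of pointed maps. Thus $M_\AA\cap M_\BB$ makes sense for
any two weights on $S$, and it is open in both $M_\AA$ and $M_\BB$.

\subsection{Stabilization and reduction}

\begin{Def}
A contraction of pointed maps over $T$ is a $T$-morphism $c\colon C\to C'$,
compatible with the sections and the maps to $V$, which has the following
form on each geometric fiber. It collapses some disjoint trees of projective
lines, each meeting the rest of the curve in one or two points, to smooth
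points or nodes respectively, and it is an isomorphism elsewhere.

An $\AA$-stabilization is a contraction onto an $\AA$-stable map.
\end{Def}

Compositions and base changes of contractions are contractions.

\begin{Prop}[{cf.\ \cite[1.2.1]{BaM}, \cite[4.11]{OW1}}]\label{prop:stab}
Every $\AA$-prestable map over $T$ has an $\AA$-stabilization, unique up to
unique isomorphism.
\end{Prop}

By uniqueness, stabilization is functorial and commutes with base change.
For $\AA\ge\BB$ it therefore gives \emph{reduction morphisms}
$M_\AA\to M_\BB$, compatible with composition. We denote the reduction
$M_\one\to M_\AA$ by $\rho_\AA$.

\begin{Cor}\label{cor:local}
Let $\AA$ and $\BB$ be any two weights, comparable or not, and put
$U=M_\AA\cap M_\BB$. Then $\rho_\AA^{-1}(U)=\rho_\BB^{-1}(U)$, and
$\rho_\AA$ and $\rho_\BB$ agree on this open substack.
\end{Cor}

Indeed, both inverse images consist of the families in $M_\one$ that admit
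a contraction onto a family in $U$. Such a contraction is at once the
$\AA$-stabilization and the $\BB$-stabilization. \qed

\subsection{Proofs}

\subsubsection{The unweighted case}\label{sss:classical}
We use the following results for admissible data with all weights equal to
$1$ on a label set $H$; see \cite[Theorem 3.14 and Proposition 3.10]{BeM}.
\begin{itemize}
\item[(K1)] $\Mbar_{g,H}(V,\beta)$ is a proper Deligne--Mumford stack of
finite type.
\item[(K2)] Every prestable family has a contraction onto a stable family.
\end{itemize}
Smoothness of $V$ is irrelevant for these: embed $V$ in a projective space
(by $L$, in positive characteristic), and note that factoring through $V$ is
a closed condition.

For $H\subset S$, an object of $M_{\one_H}$ is an object of
$\Mbar_{g,H}(V,\beta)$ with arbitrary further sections labeled by
$S\setminus H$. So $M_{\one_H}$ is a fiber power of the universal curve, and
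by (K1) it is a proper Deligne--Mumford stack. By (K2), every
$\one_H$-prestable family has a $\one_H$-stabilization; the further sections
are simply composed with the contraction.

\subsubsection{A contraction is determined by its fibers}\label{sss:rigid}
We recall a standard argument, cf.\ \cite[\S2]{BeM}. Every contraction
satisfies
\begin{equation}\label{eq:rational}
Rc_*\OO_C=\OO_{C'}.
\end{equation}
On a geometric fiber, $c_*\OO=\OO$ because functions are constant on the
collapsed trees. The finitely supported sheaf $R^1c_*\OO$ then vanishes,
since the two curves have the same genus. In a family, $C$ and $C'$ are flat
over $T$, so $Rc_*\OO_C$ commutes with derived restriction to the fibers,
and Nakayama's lemma gives \eqref{eq:rational}.

As $c$ is closed and surjective, $C'$ is thus a quotient of $C$ as a ringed
space. Any morphism from $C$ that is constant on the fibers of $c$ factors
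uniquely through $c$. In particular, two contractions of one family that
collapse the same components in all geometric fibers are uniquely
isomorphic. Also, $c$ is an isomorphism over the open set where its fibers
are finite.

\subsubsection{Stabilization over a geometric point}\label{sss:field}
We first prove proposition \ref{prop:stab} for an $\AA$-prestable map $x$
over an algebraically closed field.

An unstable component $E$ is not the whole curve, by admissibility. The
inequality $d_\AA(E)\le0$ then says that $E$ is a projective line which
either meets the rest in one point and carries weight at most $1$, or meets
it in two points and carries weight $0$. In both cases, collapsing $E$
gives an $\AA$-prestable map $x/E$. Existence follows by induction on the
number of components.

Now let $c\colon x\to y$ be any $\AA$-stabilization.
\begin{itemize}
\item[(a)] \emph{$c$ collapses every unstable component.} Suppose that $E$
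maps onto a component $E'$ of $y$. A point of their common normalization
contributes equally to $d_\AA(E)$ and $d_\AA(E')$, unless a tree attached
there is collapsed to a smooth point. In that case it contributes $1$ to
$d_\AA(E)$ and at most $1$ to $d_\AA(E')$. So $d_\AA(E)\ge d_\AA(E')$, and
$E$ is not unstable.
\item[(b)] \emph{Every collapsed tree $Z$ contains an unstable component.}
Let $Z$ meet the rest of the curve in $m$ points and carry weight $w$.
Prestability of $y$ gives $w\le1$ if $m=1$, and $w=0$ if $m=2$. Hence
$\sum_{E\subset Z}d_\AA(E)=m-2+w\le0$, while $f|_Z$ is constant.
\end{itemize}
If $x$ is stable, $c$ is an isomorphism by (b). Otherwise fix an unstable
component $E$. By (a) and \ref{sss:rigid}, every stabilization of $x$ is the
composition of $x\to x/E$ with a stabilization of $x/E$. Uniqueness follows
by induction. \qed

\begin{Lem}[{Alexeev--Guy \cite[\S1]{AG}}]\label{lem:chart}
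An $\AA$-stable map over an algebraically closed field is $\one_H$-stable
for some set $H$ of labels of positive weight.
\end{Lem}

At each point of positive total weight, choose one label of positive weight,
and let $H$ be the set of chosen labels. The corresponding points are smooth
and distinct. The total weight at each of them is raised to $1$, so
$d_{\one_H}(E)\ge d_\AA(E)$ for every $E$. \qed

\subsubsection{Stabilization in families}
We now prove proposition \ref{prop:stab} for an $\AA$-prestable family $x$
over $T$. Uniqueness follows from \ref{sss:rigid} and \ref{sss:field}. Local
stabilizations therefore glue, and it suffices to construct one Zariski
locally near a geometric point $t$ of $T$.

Let $y$ be the $\AA$-stabilization of $x_t$, and choose $H$ for $y$ by lemma
\ref{lem:chart}. The points of $x_t$ labeled by $H$ are smooth, as they have
positive weight. They are distinct, as their images in $y$ are. So, after
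shrinking $T$, the family $x$ is $\one_H$-prestable, and by
\ref{sss:classical} it has a $\one_H$-stabilization $x\to x'$.

Both $x'_t$ and $y$ are $\one_H$-stabilizations of $x_t$. By \ref{sss:field},
applied to the weights $\one_H$, they are isomorphic. Thus $x'$ is
$\AA$-stable at $t$, and hence near $t$. \qed

\subsubsection{Algebraicity}\label{sss:algebraic}
We turn to theorem \ref{thm:main}. Objects of $M_\AA$ carry a functorial
relatively ample line bundle, so descent is effective and $M_\AA$ is a
stack. By lemma \ref{lem:chart}, it is covered by the finitely many open
substacks
\[
U_H=M_\AA\cap M_{\one_H}.
\]
Each $U_H$ is also open in the proper Deligne--Mumford stack $M_{\one_H}$.
Hence $M_\AA$ is a Deligne--Mumford stack of finite type. Its diagonal is
separated and of finite type, since it maps finitely to the open substack
$\bigcup_H U_H\times U_H$ of $M_\AA\times M_\AA$.

\subsubsection{Properness}
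The morphism $\rho=\rho_\AA$ is \emph{proper}. Indeed, by corollary
\ref{cor:local} it coincides over $U_H$ with
$\rho_{\one_H}\colon M_\one\to M_{\one_H}$. The latter is a morphism between
proper stacks, and properness is local on the target.

It is also \emph{surjective}, for the same reason as in \cite{BaM}. Take a
geometric point of $M_\AA$. At each node carrying a label, and at each smooth
point carrying at least two, insert a projective line and move those labels
to distinct smooth points on it. The new lines have at least three special
points. On an old component, $d_\one$ is at least the former value of
$d_\AA$. The result is a $\one$-stable map that contracts onto the given one.

Finally, a morphism is universally closed as soon as its precomposition with
a surjection is. We apply this to the structure morphism of $M_\AA$, using
(K1), and to the diagonal, using
\[
\Delta_{M_\AA}\circ\rho=(\rho\times\rho)\circ\Delta_{M_\one},
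\]
where both morphisms on the right are proper. Thus $M_\AA$ is universally
closed over $k$ and has proper diagonal. This proves theorem
\ref{thm:main}. \qed

\section{Graphs and their morphisms}\label{sec:graphs}

In the rest of the note, $V$ is smooth of pure dimension. We write
$\AA\cup a$ for the weights obtained by adding a label $*$ of weight $a$.
Thus $M_{\AA\cup0}$ is the universal curve $\CC_\AA$ over $M_\AA$. We need
one more classical fact \cite{Kn}, \cite[\S4]{BeM}:
\begin{itemize}
\item[(K3)] Stabilizing without $s_*$ and recording the image of $s_*$
identifies $\Mbar_{g,H\cup\{*\}}(V,\beta)$ with the universal curve over
$\Mbar_{g,H}(V,\beta)$.
\end{itemize}
All diagrams of moduli stacks below commute by the uniqueness in
proposition \ref{prop:stab}.

\subsection{Weighted graphs}
A \emph{stable $V$-graph} $\tau$ is a finite graph whose flags (half-edges)
are either paired into edges or left as tails. Each flag has a weight, equal
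to $1$ if the flag belongs to an edge. Each vertex $v$ has a genus $g_v$ and
a class $\beta_v$ such that $(g_v,\AA_v,\beta_v)$ is admissible, where $\AA_v$
denotes the weights of the flags at $v$. If $\tau$ has $e$ edges, then
$\Mbar(V,\tau)$ is defined by the cartesian square
\[
\xymatrix{
\Mbar(V,\tau)\ar[r]\ar[d] & \prod_v\Mbar_{g_v,\AA_v}(V,\beta_v)\ar[d]\\
V^e\ar[r]^-{\Delta} & (V\times V)^e,
}
\]
whose right arrow evaluates at the flags of the edges. When $V$ is a point
we write $\Mbar(\tau)$, or $\Mbar_{g,\AA}$ for a single vertex without edges.

Let $\tau^1$ be $\tau$ with all weights raised to $1$. Reduction commutes
with evaluation, so by base change we get a proper surjection
$\rho\colon\Mbar(V,\tau^1)\to\Mbar(V,\tau)$.

\subsection{Small tails}
Let $\AA$ be positive. We call an additional weight $\epsilon>0$
\emph{small} if every $I\subset S$ with $\AA(I)\le1<\AA(I)+\epsilon$ has
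exactly one element. This includes the small tails of \cite[\S6.1]{BaM}.
There $\AA$ lies on no wall $\AA(I)=1$ with $|I|\ge2$, and no wall is crossed
when $\epsilon$ is lowered to $0$.

\begin{Lem}[{cf.\ \cite[3.2.2]{BaM}}]\label{lem:small}
For small $\epsilon$, the reduction
$r\colon M_{\AA\cup\epsilon}\to M_{\AA\cup0}=\CC_\AA$ is an isomorphism.
\end{Lem}

Over $M_{\AA\cup\epsilon}\cap M_{\AA\cup0}$, the morphism $r$ is the identity.
At any other geometric point $y$ of the target, $s_*$ is either a node or
coincides with exactly one $s_j$, and in the latter case
$\AA(j)+\epsilon>1$. Choose $H$ for $y$ as in the proof of lemma
\ref{lem:chart}; in the latter case $j\in H$. Let
$W\subset M_{\AA\cup0}\cap M_{\one_H\cup0}$ be the open neighborhood of $y$
on which $s_*$ avoids every section that it avoids at $y$.

Consider a contraction $x\to y'$ onto a geometric point of $W$. If $x$ is
stable for $\AA\cup\epsilon$ or for $\one_H\cup1$, then by the inequality in
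\ref{sss:field}(b) a collapsed tree must contain $s_*$. Each of its components
must also have at least three special points. So for both weights, $x$ is
stable exactly in the following situation: if $s_*$ is a node or equals $s_j$
on $y'$, one line with three distinct special points is inserted there, and
otherwise $x=y'$.

Hence $r$ coincides over $W$ with $M_{\one_H\cup1}\to M_{\one_H\cup0}$. This is
an isomorphism over $W$ by (K3), because the sections labeled by
$S\setminus H$ avoid $s_*$ and so lift uniquely. \qed

\subsection{Gluing}
For positive $\AA$, the stack $\Mbar_{g,\AA}$ is smooth of dimension
$3g-3+|S|$: each chart $U_H$ is open in a fiber power of the smooth locus of
the universal curve over the smooth stack $\Mbar_{g,H}$. Let $\gamma$ be a
stable graph for the target a point, with one edge, whose contraction is a
vertex of type $(g,\AA)$. Gluing two points of weight $1$ changes none of the
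degrees $d_\AA(E)$, so we have a square
\[
\xymatrix{
\Mbar(\gamma^1)\ar[r]^{\mu_1}\ar[d] & \Mbar_{g,S}\ar[d]\\
\Mbar(\gamma)\ar[r]^{\mu} & \Mbar_{g,\AA}.
}
\]

\begin{Lem}\label{lem:glue}
This square is cartesian, and the refined pull-backs $\mu^!$ and $\mu_1^!$
agree on stacks over $\Mbar_{g,S}$.
\end{Lem}

The argument is that of \cite[Lemma 6.3.4]{BaM}. Let $c\colon C\to C'$ be the
$\AA$-stabilization of a family of stable curves. In a stable curve, a
rational tree with two attaching points carries a label. This label has
positive weight, so the tree is not collapsed. Therefore $c$ is an
isomorphism over a neighborhood of the nodes of $C'$. It follows that
presentations of $C'$ as a curve glued according to $\gamma$ correspond
bijectively, by pull-back, to presentations of $C$ as a curve glued according
to $\gamma^1$. So the square is cartesian.

Both horizontal arrows are unramified morphisms of codimension one between
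smooth stacks. The excess bundle is therefore zero. \qed

\subsection{Isogenies}\label{ss:isog}
Let $\sigma$ be a stable $V$-graph with positive weights. Its \emph{absolute
stabilization} $\sigma^s$ forgets the classes and retains the vertices $v$ at
which $2g_v-2$ plus the total weight is positive, with all their flags. Thus
$\Mbar(\sigma^s)$ is the product of the $\Mbar_{g_v,\AA_v}$ over these
vertices. Stabilizing the underlying curves defines
$\Mbar(V,\sigma)\to\Mbar(\sigma^s)$.

An \emph{isogeny} $\Phi\colon\gamma\to\sigma^s$ is a composition of
elementary steps between stable graphs, each contracting an edge or
forgetting a small tail. It induces a local complete intersection morphism
$\Mbar(\Phi)\colon\Mbar(\gamma)\to\Mbar(\sigma^s)$. The graph $\gamma$ arises
from $\sigma^s$ by substituting a connected graph for each vertex $v$. Make
the same substitutions in $\sigma$, and distribute each $\beta_v$ over the new
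vertices in all possible ways. The resulting $V$-graphs $\tau_i$ form the
cartesian isogeny diagram of \cite[\S6.2]{BaM}, and there is a natural proper
morphism
\[
h\colon\coprod_i\Mbar(V,\tau_i)\to
\Mbar(\gamma)\times_{\Mbar(\sigma^s)}\Mbar(V,\sigma).
\]

\section{Virtual fundamental classes}\label{sec:virtual}

We use Chow groups with rational coefficients. Refined pull-backs are
functorial, and commute with each other, with proper push-forward, with flat
pull-back and with exterior products \cite[Chapter 6]{Fu}, \cite{Vi,Kr}.

\subsection{The required properties}
For a stable $V$-graph $\tau$ with $e$ edges and $n$ tails, put
$\chi(\tau)=\sum_v(1-g_v)-e$. One asks for classes $J(V,\tau)$ on
$\Mbar(V,\tau)$, of dimension
\[
\chi(\tau)(\dim V-3)-\sum_vK_V\cdot\beta_v+n-e,
\]
with the following properties. The numbering is that of \cite[\S6.3]{BaM}.
\begin{itemize}
\item[(1)] \emph{Mapping to a point.} Let $\tau$ be nonempty, connected and
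of class zero, and let $(\pi,f)$ be the glued universal map. Then
\[
J(V,\tau)=c_{(1-\chi(\tau))\dim V}(R^1\pi_*f^*T_V)\cap[\Mbar(V,\tau)].
\]
\item[(2)] \emph{Forgetting tails.} If $\sigma$ is $\tau$ with a small tail
added, then $\phi\colon\Mbar(V,\sigma)\to\Mbar(V,\tau)$ is flat and
$J(V,\sigma)=\phi^*J(V,\tau)$.
\item[(3)] \emph{Combining tails.} Let $I$ be a set of tails at one vertex of
$\tau$ with $0<\AA(I)\le1$. Let $\sigma$ be obtained by replacing them with one
tail of weight $\AA(I)$. Then the inclusion
$\iota\colon\Mbar(V,\sigma)\to\Mbar(V,\tau)$ of the locus where these sections
coincide is a regular embedding, and $J(V,\sigma)=\iota^!J(V,\tau)$.
\item[(4a)] \emph{Products.}
$J(V,\sigma\sqcup\tau)=J(V,\sigma)\times J(V,\tau)$.
\item[(4b)] \emph{Cutting edges.} If $\tau$ is obtained by cutting an edge of
$\sigma$ into two tails, then $J(V,\sigma)=\Delta_V^!J(V,\tau)$, where
$\Delta_V$ is the diagonal of $V$.
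\item[(4c)] \emph{Isogenies.} In the situation of \ref{ss:isog},
\[
h_*\sum_iJ(V,\tau_i)=\Mbar(\Phi)^!J(V,\sigma).
\]
For a tuple of graphs $\sigma_j$ with the same absolute stabilization, one
takes the disjoint union of these identities.
\item[(5)] \emph{Kontsevich-stable maps.} If all weights are $1$, then
$J(V,\tau)$ is the class of \cite{Be,BF}.
\item[(6)] \emph{Reducing weights.} If $\tau$ is obtained from $\sigma$ by
lowering weights, then the reduction morphism pushes $J(V,\sigma)$ forward to
$J(V,\tau)$.
\end{itemize}

\begin{Thm}\label{thm:virtual}
There is a system of classes with these properties.
\end{Thm}

As in \cite{BaM}, we rely on the unweighted case \cite[Theorem 6]{Be}:
\begin{itemize}
\item[(K4)] For graphs with all weights $1$, the classes in (5) have the
stated dimension and satisfy (1), (4a) and (4b). They satisfy (4c) for the
contraction of an edge, and (2) for the addition of a tail of weight $1$.
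\end{itemize}
We also follow \cite{BaM} in taking the definition forced by (5) and (6):
\[
J(V,\tau)=\rho_*J(V,\tau^1).
\]
For a single vertex without edges we denote this class by $[M_\AA]^\virt$.

\subsection{Locality and points of weight zero}

\begin{Lem}\label{lem:virtual}
\textup{(i)} The classes $[M_\AA]^\virt$ and $[M_\BB]^\virt$ have the same
restriction to $M_\AA\cap M_\BB$.

\textup{(ii)} Let $c\colon C\to C'$ be a contraction over a Deligne--Mumford
stack $T$ of finite type, with projections $\pi$ and $\pi'$. Then
$c_*\pi^*=\pi'^*$ on $A_*(T)$.

\textup{(iii)} $[M_{\AA\cup0}]^\virt$ is the flat pull-back of
$[M_\AA]^\virt$.
\end{Lem}

Part (i) follows from corollary \ref{cor:local}, since push-forward commutes
with restriction to open substacks.

For (ii), let $Z\subset T$ be integral and closed. By flatness, all generic
points of $C_Z$ and $C'_Z$ lie over that of $Z$. The map $C_Z\to C'_Z$ is an
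isomorphism over a dense open substack, and it lowers the dimension of the
remaining components. So $c_*[C_Z]=[C'_Z]$.

Part (iii) holds for $\AA=\one$ by (K3) and (K4). In general, the reduction
$M_{\one\cup0}\to M_{\AA\cup0}$ is the composition
\[
\CC_\one\longrightarrow M_\one\times_{M_\AA}\CC_\AA\longrightarrow\CC_\AA
\]
of the universal contraction with a base change of $\rho_\AA$. Apply (ii) to
the first arrow, and compatibility of push-forward with flat pull-back to the
second. \qed

\subsection{Proof of theorem \ref{thm:virtual}}
The dimension is correct and (5) holds by definition. Property (6) holds
because reductions compose. Pushing forward the unweighted (4a) and (4b)
gives
\begin{equation}\label{eq:vertices}
J(V,\tau)=\Delta^!\prod_v[\Mbar_{g_v,\AA_v}(V,\beta_v)]^\virt,
\end{equation}
which implies (4a) and (4b) in general.

Property (4c) is preserved under composition of isogenies, so only elementary
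isogenies need be considered. These, and the operations in (2) and (3), alter
a single vertex. The associated morphisms are base changes along $\Delta$ of
the morphisms for that vertex. By \eqref{eq:vertices}, we may therefore check
(2), (3) and (4c) over a single $M_\AA$.

\begin{itemize}
\item[(1)] Here $\Mbar(V,\tau)=V\times\Mbar(\tau)$. The surjection $\rho$ is an
isomorphism over the locus where the curves at all vertices are smooth with
distinct marked points. This locus is dense in $\Mbar(V,\tau^1)$, so $\rho_*$
preserves the fundamental class. By \eqref{eq:rational}, the bundle
$R^1\pi_*f^*T_V=T_V\boxtimes R^1\pi_*\OO$ pulls back to its unweighted
counterpart. Now use (K4) and the projection formula.

\item[(2)] Combine lemmas \ref{lem:small} and \ref{lem:virtual}(iii).

\item[(3)] Choose $i\in I$. Define $\BB$ by moving the whole weight of $I$ to
$i$: thus $\BB(i)=\AA(I)$, $\BB=0$ on $I\setminus\{i\}$, and $\BB=\AA$
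elsewhere. The stack $D=\Mbar(V,\sigma)$ is the locus where the sections
labeled by $I$ coincide, both in $M_\AA$ and in $M_\BB$. So it lies in the
open substack $M_\AA\cap M_\BB$, and by lemma \ref{lem:virtual}(i) we may
replace $\AA$ by $\BB$.

Now $p\colon M_\BB\to D$ is a fiber power of the universal curve, and $\iota$
is the section $(s_i,\dots,s_i)$, which lies in the smooth locus of $p$. Hence
$\iota$ is a regular embedding of codimension $|I|-1$, and remains so after
base change along $\Delta$. By lemma \ref{lem:virtual}(iii),
\[
\iota^![M_\BB]^\virt=\iota^!p^*[D]^\virt=[D]^\virt.
\]

\item[(4c)] Suppose that $\Phi$ forgets a small tail. By lemma
\ref{lem:small}, applied to $V$ and to a point, $h$ is the contraction of
$\CC_\AA$ onto the pull-back of the universal curve over $\Mbar_{g,\AA}$. The
claim follows from (2) and lemma \ref{lem:virtual}(ii).

Suppose that $\Phi$ contracts an edge, so that $\Mbar(\Phi)=\mu$. Let $P$ be
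the target of $h$, and let $h_1$ and $P_1$ be their unweighted counterparts.
By lemma \ref{lem:glue}, $P_1=P\times_{M_\AA}M_\one$. The projection
$q\colon P_1\to P$ satisfies $q\circ h_1=h\circ\rho$. Using lemma
\ref{lem:glue} and then (K4), we obtain
\[
\mu^![M_\AA]^\virt=q_*\mu_1^![M_\one]^\virt
=q_*h_{1*}\sum_iJ(V,\tau_i^1)=h_*\sum_iJ(V,\tau_i).
\]
\end{itemize}
This completes the proof. \qed

\end{document}
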